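\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Large deviations and conditional laws for plurisubharmonic functionals of large Gaussian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The outage probability of a large antenna network is governed by a nonconvex integral over several random matrices. The general convergence results for such integrals require weak coupling or convexity. We prove that the free energy and the noncommutative law converge, at every coupling, when the potential is plurisubharmonic and invariant under a circle action with positive weights. The class contains the squared norm and the logarithmic determinant functional of every weighted homogeneous polynomial in Ginibre matrices. The proof represents the free energy, with an error per coordinate that is independent of the dimension, by a control problem for the covariance of an Ornstein--Uhlenbeck chain. Each step of this problem is geodesically convex, and its optimizer is asymptotically a noncommutative function of the state. We deduce a strictly convex lower-tail rate at speed $N^2$ and a unique conditional law at every threshold between zero and the mean. Both conclusions extend to the time-integrated mutual information of cascaded channels with arbitrary continuous temporal covariances.
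\end{abstract}

\noindent\textit{MSC.} Primary 60F10, 60B20; secondary 46L54, 32U05.

\noindent\textit{Keywords.} Multi-matrix models, large deviations, conditional limit theorem, plurisubharmonic functions, outage probability.

\section{Introduction}

A wireless link fails when its channel remains poor for the length of a transmission. For one receive antenna and many transmit modes, Xu and Zhao \cite{XZ} found the probability of this event and the paths that produce it. Their service constraint is nonconvex, yet the optimal change of law is unique and Gaussian. When the arrays grow at both ends, the optimal law is no longer Gaussian, and one faces an integral over interacting random matrices. Does the probability still have an exponent, and does a shortfall still select a single channel law?

Let $H_1(t),\ldots,H_m(t)$ be independent $N\times N$ matrices whose entries are independent circular complex Gaussian processes. Let $d_N$ be a tuple of deterministic matrices. For a noncommutative polynomial $P$ that does not involve the adjoints $H_j^*$, the end-to-end channel and its service are
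\begin{equation}
 Y(t)=P(H(t),d_N),\qquad
 S_N=\frac1N\int_0^T\log\det\big(I+\rho\,Y(t)Y(t)^*\big)\,dt .
 \label{eq:service}
\end{equation}
For example, $Y=H_3+H_2dH_1$ is a direct link together with a reflected one. After an expansion in time, the Laplace transform of $S_N$ leads to the free energy
\begin{equation}
 -\frac1{N^2}\log\E\exp\{-N^2f_N(\Gamma)\},
 \label{eq:free-energy}
\end{equation}
where $\Gamma$ is a tuple of independent Ginibre matrices. The potential $f_N$ is not convex, and its coupling grows without bound as the service threshold decreases. Our subject is the convergence of \eqref{eq:free-energy} for a class of potentials that contains these.

\medskip\noindent\textit{Related work.}
For a single static matrix, the outage exponent follows from the joint eigenvalue density \cite{KMMC}. Spherical integrals extend this approach to certain quadratic interactions between matrices \cite{GZ,G04,GH}. Beyond these integrable cases, multi-matrix free energies are known to converge for small perturbations of a quadratic potential \cite{GM06}, for convex potentials \cite{GM06,GS,J20}, and in some low-temperature regimes \cite{GM22}. The nonconvex problem is described as largely open in \cite{GM22,JNP}. Biane, Capitaine and Guionnet \cite{BCG} obtained general large-deviation bounds through matrix Brownian motion with a drift, and matrix control problems have since been analysed under convexity \cite{GJNP}. Recent examples separating the two free entropies \cite{OAI,J26} show that the resulting entropy inequality is strict in general. Some structural hypothesis is therefore needed for this route.

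Our hypothesis comes from complex analysis. Circle-invariant plurisubharmonic weights share several properties of convex ones, including Pr\'ekopa's theorem \cite{Bern}, a variance inequality \cite{CE,CEK} and a covariance inequality \cite{BCE}. These facts give concentration at each fixed $N$, but do not compare different values of $N$.

The comparison below combines ideas from several sources. The complex Monge--Amp\`ere operator is a Bellman operator for the control of covariances \cite{Gav}. The weighted equation that we approximate is a noncompact analogue of the one studied by Berman and Witt Nystr\"om \cite{BWN}, and its normalization is an instance of the Duistermaat--Heckman formula \cite{DH}. Our lower bound is modelled on balanced metrics \cite{Don,BWN}, and our upper bound uses Krylov's mollification of a Bellman scheme \cite{Kry}. The preservation of plurisubharmonicity is a case of the minimum principle of Kiselman and Loeb \cite{Kis,Loeb}. Propagating the polynomial approximability of gradients is Jekel's method for convex potentials \cite{J20}. The one-step problem is a Gaussian entropy projection, as in \cite{XZ}, and it has a unique solution for the same reason: geodesic convexity in the covariance.

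\medskip\noindent\textit{Main results.}
Theorem~\ref{thm:limit} proves that \eqref{eq:free-energy} converges for every plurisubharmonic, circle-invariant potential of trace type with polynomially bounded Hessian. There is no restriction on the coupling or on the negative part of the real Hessian. The theorem identifies the limit by a recursion on free circular variables, with an explicit order of error. Examples include $g\,N^{-1}\tr(PP^*)$ and $g\,N^{-1}\log\det(I+\rho PP^*)$ for all $g,\rho>0$ and all weighted homogeneous $P$.

The main tool is Theorem~\ref{thm:formula}, a finite-dimensional formula. Consider the chain
\[
 Z_0=0,\qquad Z_{k+1}=aZ_k+(I-a^2)^{1/2}A_k^{1/2}G_{k+1}
\]
in $\C^n$, where the $G_k$ are standard Gaussians, $a$ is close to $I$, and the covariances $A_k$ are adapted. For an invariant plurisubharmonic $V$,
\[
 -\log\E e^{-V(G)}\approx\min_{(A_k)}\frac1r\sum_{k<r}
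 \E\big[V(Z_k)+\tr A_k-\log\det A_k-n\big].
\]
The error per coordinate tends to zero uniformly in $n$. Thus a Gaussian change of covariance still suffices, provided that it is adapted.

Theorem~\ref{thm:tails} gives convergence of the tilted noncommutative law, the lower-tail rate and the conditional law. Corollary~\ref{cor:microstates} shows that upper and lower microstate entropies agree at these laws. Theorem~\ref{thm:network} applies the results to \eqref{eq:service}, with no stationarity or Markov assumption. All the probability estimates are at the exponential scale; we do not obtain a prefactor.

\section{Adapted Gaussian projection}
\label{sec:projection}

This section is finite-dimensional. Its purpose is to obtain estimates whose constants do not depend on the dimension.

\subsection{Setting and the one-step problem}

Let $G$ have law $\gamma(dz)=\pi^{-n}e^{-|z|^2}dz$ on $\C^n$. For matrices, $|\cdot|$ is the Hilbert--Schmidt norm. Fix a diagonal matrix $W$ with integer entries $1\le w_j\le w_*$. A function is \emph{invariant} if it is unchanged by $z\mapsto e^{i\alpha W}z$ for all real $\alpha$. Fix also a norm $\|\cdot\|$ such that
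\begin{equation}
 |z|\le\sqrt n\,\|z\|,\qquad
 \|e^{-\zeta W}z\|\le\|z\|\quad(\operatorname{Re}\zeta\ge0),\qquad
 \E\|G\|^q\le M_q\quad(q\ge1),
 \label{eq:norm}
\end{equation}
and put $\jb z=1+\|z\|$. Write $\partial_h$ for the real directional derivative, $\bar\partial v=\frac12\nabla v$, and $v''=(\partial^2v/\partial\bar z_j\partial z_k)_{jk}$. Then $4h^*v''h=\partial_h^2v+\partial_{ih}^2v$, and $v$ is plurisubharmonic (psh) when $v''\succeq0$.

A \emph{potential} in this section is an invariant psh function $V\in C^2(\C^n)$ such that, for some $L$ and $p\ge1$,
\begin{equation}
 |\partial_h^2V(z)|\le L\jb z^p|h|^2 .
 \label{eq:hessian}
\end{equation}
Set
\[
 F(V)=-\log\int e^{-V}d\gamma,\qquad \mu_V=e^{F(V)-V}\gamma .
\]
Constants $C$ depend only on $w_*,L,p$ and the $M_q$, unless stated otherwise.

We use three elementary facts. First, if $v$ is invariant and psh, then $\zeta\mapsto v(\zeta^Wz)$ is radial and subharmonic on $\C$. Hence $v\ge v(0)$. If $v$ is $C^1$, then also $\nabla v(0)=0$, and
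\[
 Xv:=\sum_jw_jz_j\frac{\partial v}{\partial z_j}
\]
is real and nonnegative.

Second, let $\chi$ be continuous and psh, for instance convex, with polynomial growth. The sub-mean inequality gives
\begin{equation}
 \E\chi(y+B^{1/2}G)\le\E\chi(y+B'^{1/2}G)\qquad(0\preceq B\preceq B').
 \label{eq:monotone}
\end{equation}
Third, Gaussian integration by parts and Bessel's inequality give, for invertible $B$ and a random vector $\Psi$,
\begin{equation}
 \E[\bar\partial v(y+BG)G^*]=\E[v''(y+BG)]B,\qquad
 |\E[\Psi G^*]|^2\le\E|\Psi|^2 .
 \label{eq:stein}
\end{equation}

For $0<\eps\le1$ put $a=e^{-\eps W/2}$, $\beta=(I-a^2)^{1/2}$ and $\mathcal P\chi(z)=\E\chi(az+\beta G)$. For $A\succ0$, let $D(A)=\tr A-\log\det A-n$ be the relative entropy of $A^{1/2}G$ with respect to $G$. Define
\begin{gather*}
 J_z(A)=D(A)+\eps^{-1}\E v(az+\beta A^{1/2}G),\\
 \T v(z)=\eps V(z)+\eps\inf_{A\succ0}J_z(A).
\end{gather*}
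By dynamic programming, $\T^r0(0)/(r\eps)$ is the control value displayed in the introduction.

The convex function $\omega=\eps L\sum_{k\ge0}e^{-k\eps}\mathcal P^k\jb\cdot^p$ satisfies
\begin{equation}
 \omega=\eps L\jb\cdot^p+e^{-\eps}\mathcal P\omega,\qquad \omega(z)\le C\jb z^p .
 \label{eq:omega}
\end{equation}
Let $\mathcal K$ be the set of continuous invariant psh functions $v$ with $\partial_h^2v\le\omega|h|^2$ in distributions for every $h$. Plurisubharmonicity gives $\partial_h^2v\ge-\partial_{ih}^2v\ge-\omega|h|^2$. Thus each $v\in\mathcal K$ has a locally Lipschitz gradient, $0\preceq v''\preceq\omega I$ almost everywhere, and
\begin{equation}
 \begin{gathered}
 |\nabla v(y)-\nabla v(y')|\le C(\jb y+\jb{y'})^p|y-y'|,\\
 0\le v(z)-v(0)\le Cn\jb z^{p+2}.
 \end{gathered}
 \label{eq:class}
\end{equation}
For $v\in\mathcal K$ put
\[
 \Phi_z(A)=\big(I+\eps^{-1}\beta\,\E[v''(az+\beta A^{1/2}G)]\,\beta\big)^{-1}.
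\]

\begin{lemma}[The one-step problem]
\label{lem:step}
Let $v\in\mathcal K$.
\begin{enumerate}
\item[(i)] The function $J_z$ has a unique minimizer $A_z$, and $A_z=\Phi_z(A_z)\preceq I$.
\item[(ii)] We have $\T v\in\mathcal K$ and
\[
 \nabla\T v(z)=\eps\nabla V(z)+a\,\E\nabla v(az+\beta A_z^{1/2}G).
\]
\item[(iii)] For every $R$ there are $c,t,\kappa\in(0,1)$ and $C'$, which may depend on $R$ and $\eps$ but not on $n$, with the following property. If $\|z\|\le R$, then $A_z$ and the iterates
\[
 A^{(0)}=I,\qquad A^{(l+1)}=(1-t)A^{(l)}+t\Phi_z(A^{(l)})
\]
have spectrum in $[c,1]$, and $|A^{(l)}-A_z|^2\le C'\kappa^ln$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Existence and uniqueness.} Since $J_z\ge D+v(0)/\eps$, a minimizer exists. The derivative of a Gaussian expectation with respect to its covariance gives
\begin{equation}
 \nabla J_z(A)=\Phi_z(A)^{-1}-A^{-1}.
 \label{eq:gradJ}
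\end{equation}
So every minimizer is a fixed point of $\Phi_z$, and $\Phi_z\preceq I$.

For Hermitian $B$, the function $\zeta\mapsto\E v(az+\beta A^{1/2}e^{\zeta B/2}G)$ is subharmonic. It depends only on $\operatorname{Re}\zeta$, by unitary invariance of $G$, and is therefore convex. Hence $j(s)=J_z(A^{1/2}e^{sB}A^{1/2})$ satisfies
\begin{equation}
 j''(s)\ge\tr(AB^2e^{sB}).
 \label{eq:geodesic}
\end{equation}
Any two positive-definite matrices lie on such a curve, which proves (i).

If $A\preceq I$, then \eqref{eq:monotone} and \eqref{eq:omega} give $\E\omega(az+\beta A^{1/2}G)\le e\,\omega(z)$. Also $\beta^2\preceq\eps w_*I$. Thus, for $\|z\|\le R$ and $A\preceq I$, the spectrum of $\Phi_z(A)$ lies in $[c,1]$ with $c=c(R)>0$. This bound and uniqueness show that $A_z$ and $\T v(z)$ are continuous in $z$.

\emph{Stability of the class.} Invariance of $\T v$ follows by conjugating $A$ with $e^{i\alpha W}$. For fixed $0\prec A\preceq I$, the function $z\mapsto\eps V(z)+\eps J_z(A)$ is $C^2$. As $|ah|^2\le e^{-\eps}|h|^2$, its second derivative in direction $h$ is at most
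\[
 \big(\eps L\jb z^p+e^{-\eps}\mathcal P\omega(z)\big)|h|^2=\omega(z)|h|^2 .
\]
The function $\T v$ is the minimum of these functions. Taking second differences at a minimizing $A$ shows that it obeys the same bound in distributions.

To prove plurisubharmonicity, fix a disc $z(\zeta)=z+\zeta h$, $|\zeta|\le1$. On the unit circle, approximate $A_{z(\zeta)}$ uniformly by a Fej\'er mean $\widetilde A(\zeta)$. The matrix Fej\'er--Riesz theorem \cite{Ros} states that a positive-definite trigonometric polynomial factors on the circle as $\widetilde A=\sigma\sigma^*$, with $\sigma$ a matrix polynomial that is invertible on the closed disc. The function
\[
 J_{z(\zeta)}(\sigma\sigma^*)=|\sigma(\zeta)|^2-\log|\det\sigma(\zeta)|^2-n
 +\eps^{-1}\E v\big(az(\zeta)+\beta\sigma(\zeta)G\big)
\]
is subharmonic in $\zeta$. So $\min J_z$ is at most the circular mean of $J_{z(\zeta)}(\widetilde A(\zeta))$. Letting $\widetilde A(\zeta)$ tend to $A_{z(\zeta)}$ proves the sub-mean inequality for $\min J_z$. Hence $\T v\in\mathcal K$. The gradient formula holds because the $C^1$ function $y\mapsto\eps V(y)+\eps J_y(A_z)$ touches the $C^1$ function $\T v$ from above at $z$.

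\emph{The iteration.} Restrict to matrices with spectrum in $[c,1]$, and let constants depend on $R$ and $\eps$. By \eqref{eq:stein},
\begin{equation}
 \Phi_z(A)^{-1}=I+\eps^{-1}\beta\,\E[\bar\partial v(az+\beta A^{1/2}G)G^*]\,A^{-1/2},
 \label{eq:Phi}
\end{equation}
and the expectation is bounded in operator norm. Bessel's inequality, \eqref{eq:class}, Cauchy--Schwarz and $\E|BG|^4\le2|B|^4$ show that this expectation is a Lipschitz function of $A^{1/2}$ for $|\cdot|$. The maps $A\mapsto A^{\pm1/2}$ and $A\mapsto A^{-1}$ are also Lipschitz on our set. Thus $\nabla J_z$ has a Lipschitz constant $C_1>1$ independent of $n$.

Put $\Delta=\Phi_z(A)-A$ and $t=1/C_1$. By \eqref{eq:gradJ},
\[
 \tr(\nabla J_z(A)\Delta)=-\tr(\Phi_z(A)^{-1}\Delta A^{-1}\Delta)\le-|\Delta|^2,
\]
so $J_z(A+t\Delta)\le J_z(A)-t|\Delta|^2/2$.

Now take $B=\log(A^{-1/2}A_zA^{-1/2})$ in \eqref{eq:geodesic}. Then $j''\ge c^2|B|^2$ on $[0,1]$, $j'(1)=0$ and $|j'(0)|\le c^{-2}|B||\Delta|$. It follows that $|B|\le c^{-4}|\Delta|$ and
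\[
 \tfrac12c^4|A-A_z|^2\le\tfrac12c^2|B|^2\le J_z(A)-J_z(A_z)\le c^{-6}|\Delta|^2 .
\]
Each iteration therefore multiplies the gap $J_z(A)-J_z(A_z)$ by at most $\kappa=1-tc^6/2$. The initial gap is at most $c^{-6}n$, and (iii) follows.
\end{proof}

\subsection{A dimension-free formula for the free energy}

The control problem will be linked to $F(V)$ through two quantities that do not depend on the weight. One is the number of holomorphic polynomials of each degree. The other is the following Duistermaat--Heckman integral.

\begin{lemma}[Conservation of mass]
\label{lem:mass}
Let $u$ be smooth, invariant and psh, with all derivatives of polynomial growth. Then
\[
 \int\det(I+W^{1/2}u''W^{1/2})\,e^{-Xu}\,d\gamma=1 .
\]
\end{lemma}

\begin{proof}
For $0\le s\le1$ put $U=\sum_j|z_j|^2/w_j+su$ and $g=U''=W^{-1}+su''$. Then $XU=|z|^2+sXu\ge|z|^2$. The matrix $g$ is a Jacobian with respect to $\bar z$, so its cofactors are divergence free: $\sum_j\partial_{\bar z_j}(\det g\,(g^{-1})_{kj})=0$. Moreover $\partial_{\bar z_j}XU=\sum_lg_{jl}w_lz_l$. Consequently
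\begin{align*}
 \sum_{j,k}\partial_{\bar z_j}\big(\det g\,(g^{-1})_{kj}\,\partial_{z_k}u\;e^{-XU}\big)
 &=\det g\;e^{-XU}\big(\tr(g^{-1}u'')-Xu\big)\\
 &=\partial_s\big(\det g\;e^{-XU}\big).
\end{align*}
The left side integrates to zero, by the Gaussian decay. So $\int\det g\,e^{-XU}dz$ has the same value at $s=1$ as at $s=0$, namely $\pi^n/\det W$.
\end{proof}

\begin{theorem}[Covariance control formula]
\label{thm:formula}
For every potential $V$, every $0<\eps\le1$ and every integer $r\ge1$,
\begin{equation}
 \left|\frac{\T^r0(0)}{r\eps}-F(V)\right|\le Cn\left(\eps^{1/3}+\frac1{r\eps}\right).
 \label{eq:formula}
\end{equation}
Moreover, every nonnegative invariant convex function $\chi$ of polynomial growth satisfies
\begin{equation}
 \int\chi\,d\mu_V\le\int\chi\,d\gamma .
 \label{eq:domination}
\end{equation}
\end{theorem}

Inequality \eqref{eq:domination} is a complex counterpart of Harg\'e's inequality \cite{Har}. We need it to control operator norms.

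\begin{proof}
\emph{A stationary solution.} By \eqref{eq:class}, the convex set $\{v\in\mathcal K:v(0)=0\}$ is compact for locally uniform convergence. The map $v\mapsto\T v-\T v(0)$ sends it to itself. This map is continuous, since the minimum may be restricted to $A\preceq I$ and the functions share a polynomial bound. The Schauder--Tychonoff theorem gives $v\in\mathcal K$ and a real number $\lambda$ with
\[
 \T v=v+\eps\lambda,\qquad v(0)=0 .
\]
The operator $\T$ is monotone and commutes with the addition of constants. If $v_2\in\mathcal K$ and $\chi$ is convex, then inserting the minimizer for $v_2$ and using \eqref{eq:monotone} shows that
\begin{equation}
 v_1\le v_2+\chi\quad\Longrightarrow\quad\T v_1\le\T v_2+\mathcal P\chi .
 \label{eq:comparison}
\end{equation}
Iterate this from $0\le v\le Cn\jb\cdot^{p+2}$, and note that $\mathcal P^r\chi(0)\le\int\chi\,d\gamma$. We obtain
\begin{equation}
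 r\eps\lambda-Cn\le\T^r0(0)\le r\eps\lambda .
 \label{eq:horizon}
\end{equation}
It remains to compare $\lambda$ with $F(V)$.

\emph{The lower bound.} Put $\psi(z)=v(z)/\eps+|\beta^{-1}z|^2$. Since $\psi$ is invariant, holomorphic polynomials that are homogeneous of different weighted degrees are orthogonal in $L^2(e^{-\psi}dz)$. Choose an orthonormal basis in each degree, and let $K(z)$ be the sum of $|\varphi(z)|^2$ over all the basis elements. An element of degree $q$ satisfies $\varphi(az)=e^{-\eps q/2}\varphi(z)$. Counting monomials gives
\begin{equation}
 \int K(az)e^{-\psi(z)}dz=\prod_j(1-e^{-\eps w_j})^{-1}=\frac1{\det\beta^2}.
 \label{eq:count}
\end{equation}
Also $K(y)$ is the supremum of $|\varphi(y)|^2$ over polynomials $\varphi$ of unit norm.

Take such a polynomial, and let $\xi=az+\beta A^{1/2}G$ have density $\varrho$. The sub-mean inequality for $\log|\varphi|^2$, followed by Jensen's inequality for $|\varphi|^2e^{-\psi}/\varrho$, gives
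\begin{align*}
 \log|\varphi(az)|^2\le\E\log|\varphi(\xi)|^2
 &\le\E\psi(\xi)+\E\log\varrho(\xi)\\
 &=J_z(A)+|\beta^{-1}az|^2-n\log\pi-\log\det\beta^2 .
\end{align*}
Now $\min J_z=v(z)/\eps+\lambda-V(z)$, and $|\beta^{-1}z|^2-|\beta^{-1}az|^2=|z|^2$. Therefore
\[
 \det\beta^2\;K(az)e^{-\psi(z)}\le\pi^{-n}e^{\lambda-V(z)-|z|^2}.
\]
Integration and \eqref{eq:count} give $\lambda\ge F(V)$.

\emph{The upper bound.} Let $\delta=\eps^{1/6}$ and $u(z)=\E v(z+\delta G)$. This function satisfies the assumptions of Lemma~\ref{lem:mass} and the bounds \eqref{eq:class}. Fix $0\prec A\preceq I$. Evaluate the inequality $v+\eps\lambda\le\eps V+\eps J_{\cdot}(A)$ at $z+\delta G'$, with $G'$ an independent copy of $G$, and average over $G'$. By \eqref{eq:monotone} we may replace $\delta aG'$ by $\delta G'$ on the right. Taylor's formula for $V$ then gives
\begin{equation}
 u(z)+\eps\lambda\le\eps V(z)+\eps D(A)+\E u(az+\beta A^{1/2}G)+C\eps\delta^2n\jb z^p .
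 \label{eq:subsolution}
\end{equation}
We expand the expectation. By \eqref{eq:stein}, $\tr(Bu''(y))=\delta^{-1}\E[G^*B\bar\partial v(y+\delta G)]$ for every matrix $B$. Hence
\begin{equation}
 |\tr B(u''(y)-u''(y'))|\le C\delta^{-1}\|B\|_{\rm op}\sqrt n\,(\jb y+\jb{y'})^p|y-y'| .
 \label{eq:third}
\end{equation}
Take $B=\beta A\beta$, so that $\|B\|_{\rm op}\le\eps w_*$, and let $\xi=\beta A^{1/2}G$. Then
\[
 \E u(az+\xi)-u(az)=\int_0^1\E\tr\big(Bu''(az+\sqrt s\,\xi)\big)\,ds .
\]
The distance from $az+\sqrt s\,\xi$ to $z$ has $L^2$ norm at most $C\sqrt{\eps n}\,\jb z$. By \eqref{eq:third}, the integral differs from $\tr(Bu''(z))$ by at most $C\eps^{3/2}\delta^{-1}n\jb z^{p+1}$. Next, $\|\beta-(\eps W)^{1/2}\|_{\rm op}\le C\eps^{3/2}$. Finally, Taylor's formula along $s\mapsto e^{-sW/2}z$ gives
\[
 |u(az)-u(z)+\eps Xu(z)|\le C\eps^2n\jb z^{p+2}.
\]
Since $\delta^2=\eps^{1/2}\delta^{-1}=\eps^{1/3}$, inequality \eqref{eq:subsolution} becomes
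\[
 \lambda\le V(z)-Xu(z)+\tr(AW^{1/2}u''(z)W^{1/2})+D(A)+C\eps^{1/3}n\jb z^{p+2}.
\]
Choose $A=(I+W^{1/2}u''(z)W^{1/2})^{-1}$. The third and fourth terms then add up to $\log\det(I+W^{1/2}u''(z)W^{1/2})$. Exponentiate and integrate against $\gamma$. Lemma~\ref{lem:mass} and Jensen's inequality under $\mu_V$ give
\begin{equation}
 F(V)\le\lambda\le F(V)+C\eps^{1/3}n\int\jb z^{p+2}d\mu_V .
 \label{eq:two-sided}
\end{equation}

\emph{Domination.} Write $\lambda=\lambda_\eps(V)$. By \eqref{eq:horizon}, it is the limit of $\T^r0(0)/(r\eps)$. The integral in \eqref{eq:two-sided} is finite because $V\ge V(0)$. So, at fixed $n$, $\lambda_\eps(V)\to F(V)$ as $\eps\to0$.

By Gaussian smoothing, it suffices to prove \eqref{eq:domination} when $\chi$ is smooth with derivatives of polynomial growth. For $s>0$, the function $V+s\chi$ is then a potential for some $L$ and $p$. Let $\T_s$ be its operator. Induction with \eqref{eq:comparison} gives
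\[
 \T_s^r0\le\T^r0+\eps s\sum_{k<r}\mathcal P^k\chi .
\]
Evaluating at zero yields $\lambda_\eps(V+s\chi)\le\lambda_\eps(V)+s\int\chi\,d\gamma$. Let $\eps\to0$ to obtain $F(V+s\chi)-F(V)\le s\int\chi\,d\gamma$. Dividing by $s$ and letting $s\downarrow0$ proves \eqref{eq:domination}.

In particular, the integral in \eqref{eq:two-sided} is at most $C$. Together with \eqref{eq:horizon}, this proves \eqref{eq:formula}.
\end{proof}

\section{Identification of the large-matrix limit}
\label{sec:limit}

Theorem~\ref{thm:formula} reduces the free energy to finitely many applications of $\T$. We now show that each application has a limit as $N\to\infty$.

\subsection{Admissible potentials and the free recursion}

Let $\mathcal M_N=M_N(\C)^m$ and $\tau_N=N^{-1}\tr$. Put
\[
 \|x\|_2^2=\sum_j\tau_N(x_j^*x_j),\qquad \|x\|=\max_j\|x_j\|_{\rm op},\qquad \jb x=1+\|x\|.
\]
Gradients on $\mathcal M_N$ refer to $\|\cdot\|_2$. Let $\Gamma\in\mathcal M_N$ have independent circular Gaussian entries of variance $1/N$. Fix positive integer weights $w_1,\ldots,w_m$, with the circle acting by $x_j\mapsto e^{i\alpha w_j}x_j$. Under the substitution $z=\sqrt Nx$, we are in the setting of Section~\ref{sec:projection} with $n=mN^2$. The constants in \eqref{eq:norm} do not depend on $N$. A function $\mathsf v$ on $\mathcal M_N$ corresponds to $v(z)=N^2\mathsf v(z/\sqrt N)$. This correspondence preserves Hessian bounds, and we use it to transfer $\T$ and $\mathcal K$ to $\mathcal M_N$.

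Fix a finite tuple $d_N$ of deterministic matrices, bounded in norm, whose joint $*$-moments converge. A sequence $x_k\in\mathcal M_{N_k}$, with $N_1<N_2<\cdots$, is \emph{convergent} if $\sup_k\|x_k\|<\infty$ and $\tau_{N_k}(Q(x_k,d_{N_k}))$ converges for every $*$-polynomial $Q$. The limiting functional is its \emph{law}.

A sequence of real $C^1$ functions $f_N$ is \emph{tracial} if, along every convergent sequence:
\begin{enumerate}
\item[(a)] the values $f_{N_k}(x_k)$ converge;
\item[(b)] for each $\eta>0$ there is a tuple $Q$ of $*$-polynomials such that
\[
 \limsup_k\|\nabla f_{N_k}(x_k)-Q(x_k,d_{N_k})\|_2\le\eta .
\]
\end{enumerate}
Property (b) implies that $\|\nabla f_{N_k}(x_k)-Q(x_k,d_{N_k})\|_2$ converges for every $Q$. These limits, and the limit in (a), depend only on the law: given two sequences with the same law, interleave subsequences of them. We write $f(x)$ for the limit in (a) when $(x,d)$ realizes the law in a tracial $W^*$-probability space with trace $\tau$.

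Call $f_N$ \emph{admissible} if it is tracial, $C^2$, invariant and psh, and if
\[
 |\partial_h^2f_N(x)|\le L\jb x^p\|h\|_2^2
\]
with $L,p$ independent of $N$. Nonnegative combinations of admissible sequences are admissible.

A \emph{homogeneous polynomial} will mean a polynomial $P$ in $x,d,d^*$, with no $x_j^*$, all of whose monomials have the same positive weighted degree in $x$. For a matrix $y$ put
\begin{equation}
 \mathcal R(y)=\begin{pmatrix}i&y\\y^*&i\end{pmatrix}^{-1}
 =\begin{pmatrix}-i(I+yy^*)^{-1}&y(I+y^*y)^{-1}\\
 y^*(I+yy^*)^{-1}&-i(I+y^*y)^{-1}\end{pmatrix}.
 \label{eq:resolvent}
\end{equation}

\begin{lemma}[Basic examples]
\label{lem:examples}
If $P=P(x,d_N)$ is homogeneous and $\rho>0$, then $\tau_N(PP^*)$ and $\tau_N\log(I+\rho PP^*)$ are admissible.
\end{lemma}

\begin{proof}
The circle action multiplies $P$ by a phase, so both functions are invariant. The first is a sum of squared moduli of holomorphic functions. By the Cauchy--Binet formula, the second is a positive multiple of the logarithm of such a sum. Hence both are psh.

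The gradient of $y\mapsto\tau_N\log(I+\rho yy^*)$ is a constant multiple of a block of $\mathcal R(\sqrt\rho\,y)$. It is bounded in operator norm, and it is Lipschitz for $\|\cdot\|_2$ by the resolvent identity. The Hessian bounds now follow from the chain rule and H\"older's inequality. On every operator-norm ball, the logarithm and the resolvent are uniform limits of polynomials, independently of $N$. This gives (a) and (b).
\end{proof}

To describe the limit, consider the operators
\begin{equation}
 (Bh)_i=\sum_{j,l}Q_{ijl}(x,d)\,h_j\,Q'_{ijl}(x,d),
 \label{eq:bimodule}
\end{equation}
where the sum is finite and the $Q_{ijl},Q'_{ijl}$ are $*$-polynomials. They form a $*$-algebra with trace
\[
 \widehat\tau(B)=\sum_{i,l}\tau(Q_{iil})\tau(Q'_{iil}).
\]
On $\mathcal M_N$ this trace is $N^{-2}\tr B$. A \emph{polynomial control} is an operator $\sigma=\eta I+B^2$, with $\eta>0$ and $B$ a self-adjoint expression \eqref{eq:bimodule}. Starting from $\mathsf v_0=0$, define
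\begin{equation}
 \mathsf v_{r+1}(x)=\eps f(x)+\inf_\sigma\big\{\mathsf v_r(ax+\beta\sigma\mathbf c)
 +\eps\,\widehat\tau(\sigma^2-I-\log\sigma^2)\big\}.
 \label{eq:recursion}
\end{equation}
Here $\sigma$ ranges over polynomial controls, and $\mathbf c$ is a standard free circular $m$-tuple, free from $(x,d)$. The recursion does not involve $N$.

\begin{theorem}[Convergence of the free energy]
\label{thm:limit}
For every admissible sequence $f_N$, the limit
\[
 \mathcal F(f)=\lim_{N\to\infty}-\frac1{N^2}\log\E e^{-N^2f_N(\Gamma)}
\]
exists. There is $C$, depending only on $m$, the weights, $L$ and $p$, such that for all $0<\eps\le1$ and $r\ge1$,
\[
 \left|\mathcal F(f)-\frac{\mathsf v_r(0)}{r\eps}\right|\le C\left(\eps^{1/3}+\frac1{r\eps}\right).
\]
\end{theorem}

\subsection{Gaussian averages of polynomials}

Fix a convergent sequence $x=x_k$. We suppress $k$, and all limits are taken along this sequence. We use Voiculescu's asymptotic freeness theorem in the following form \cite[Theorem~5.4.5]{AGZ}: the joint $*$-moments of $(x,d,\Gamma)$ converge almost surely to those of $(x,d,\mathbf c)$. Also, $\sup_k\|\Gamma\|<\infty$ almost surely, and $\|\Gamma\|$ has bounded moments of every order.

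For an operator $B$ on $\mathcal M_N$, put $[B]=n^{-1/2}|B|$. Let $\mathcal A$ consist of the sequences of operators that are bounded in operator norm and can be approximated by fixed expressions \eqref{eq:bimodule} in the seminorm $\limsup[\,\cdot\,]$. Then $\mathcal A$ is a $*$-algebra containing $a$ and $\beta$, and $N^{-2}\tr B$ converges for $B\in\mathcal A$. By the Weierstrass theorem, $\mathcal A$ is closed under continuous functions of a self-adjoint element whose spectra lie in a fixed compact subset of the domain.

For a random tuple $\Psi\in\mathcal M_N$, let $\Pi\Psi=\E[(\sqrt N\Psi)G^*]$, where $G=\sqrt N\Gamma$ and tuples are regarded as vectors in $\C^n$. By \eqref{eq:stein},
\begin{equation}
 [\Pi\Psi]^2\le\E\|\Psi\|_2^2 .
 \label{eq:bessel}
\end{equation}

\begin{lemma}[Polynomial averages]
\label{lem:averages}
Let $Q$ be a tuple of $*$-polynomials in $(x,d,\Gamma)$. There are a tuple $\overline Q$ of $*$-polynomials in $(x,d)$ and an expression $B$ of the form \eqref{eq:bimodule} such that
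\[
 \|\E Q-\overline Q\|_2\to0,\qquad [\Pi Q-B]\to0 .
\]
\end{lemma}

\begin{proof}
For a monomial $Q'$, integration by parts gives $\E[\Gamma_jQ']=\sum\E[\tau_N(Q_1)Q_2]$, summed over the decompositions $Q'=Q_1\Gamma_j^*Q_2$. The same identity holds with $\Gamma_j$ and $\Gamma_j^*$ exchanged. Each $\tau_N(Q_1)$ converges in $L^2$ to a constant. Apply these identities to the leftmost Gaussian letter of a monomial. Induction on the degree in $\Gamma$ proves the first assertion.

Integration by parts also shows that the $i$th component of $(\Pi Q)h$ is a linear combination of terms $\E[Q_1h_jQ_2]$, one for each decomposition $Q_1\Gamma_jQ_2$ of a monomial of $Q_i$. Put $Q_l^\circ=Q_l-\E Q_l$, and let $\widetilde Q_l^\circ$ be the same matrix for an independent copy of $\Gamma$. The squared normalized Hilbert--Schmidt norm of $h\mapsto\E[Q_1^\circ hQ_2^\circ]$ on $M_N(\C)$ is
\[
 \E\big[\tau_N(Q_1^{\circ*}\widetilde Q_1^\circ)\,\tau_N(Q_2^{\circ*}\widetilde Q_2^\circ)\big].
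\]
Both factors are centered and have variance $O(N^{-2})$, by the Gaussian Poincar\'e inequality. So $\E[Q_1hQ_2]$ may be replaced by $(\E Q_1)h(\E Q_2)$, and then by $\overline Q_1h\overline Q_2$.
\end{proof}

\subsection{Passage to the limit in one step}

\begin{lemma}[Traciality is preserved]
\label{lem:tracial}
Let $f_N$ be admissible, and let $\T$ be the corresponding operator. If $\mathsf v_N\in\mathcal K$ is tracial, then $\T\mathsf v_N$ is tracial. Its limit is the right side of \eqref{eq:recursion}, with the limit of $\mathsf v_N$ in place of $\mathsf v_r$.
\end{lemma}

\begin{proof}
Fix a convergent sequence $x$, and apply Lemma~\ref{lem:step}(iii) with $R=\sup_k\|x_k\|$. Write $y_\sigma=ax+\beta\sigma\Gamma$. If $\|\sigma\|_{\rm op}$ is bounded, then so is every moment of $\|y_\sigma\|$, by \eqref{eq:monotone}.

\emph{Polynomial controls.} Let $\sigma_0$ be a polynomial control. Then $y_{\sigma_0}$ is a fixed polynomial in $(x,d,\Gamma)$. It is almost surely a convergent sequence, with the deterministic law of $(ax+\beta\sigma_0\mathbf c,d)$. The bounds \eqref{eq:class} give uniform integrability, so
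\begin{equation}
 \E\mathsf v_N(y_{\sigma_0})\longrightarrow\mathsf v(ax+\beta\sigma_0\mathbf c).
 \label{eq:poly-limit}
\end{equation}
For the same reason, property (b) shows that $\nabla\mathsf v_N(y_{\sigma_0})$ can be approximated by fixed polynomials in $(x,d,\Gamma)$, in the seminorm $\limsup(\E\|\cdot\|_2^2)^{1/2}$.

\emph{Controls in $\mathcal A$.} Let $A\in\mathcal A$ be self-adjoint with spectrum in $[c,1]$, and put $\sigma=A^{1/2}\in\mathcal A$. We claim that $\sigma$ can be approximated by polynomial controls with spectrum in $[\sqrt c/2,2]$. Choose a self-adjoint expression $B$ close to $\sigma$, and let $\pi$ be the projection of the real line onto $[\sqrt c,1]$. A $1$-Lipschitz function is $1$-Lipschitz on Hermitian matrices for the Hilbert--Schmidt norm. Hence $[\pi(B)-\sigma]\le[B-\sigma]$. On an interval containing the spectra of $B$, approximate $\pi$ uniformly by $\sqrt c/2$ plus the square of a real polynomial. This proves the claim.

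For such an approximation $\sigma_0$, the bounds \eqref{eq:class} and Cauchy--Schwarz give
\begin{equation}
 \E|\mathsf v_N(y_\sigma)-\mathsf v_N(y_{\sigma_0})|
 +\big(\E\|\nabla\mathsf v_N(y_\sigma)-\nabla\mathsf v_N(y_{\sigma_0})\|_2^2\big)^{1/2}
 \le C'[\sigma-\sigma_0],
 \label{eq:stability}
\end{equation}
with $C'$ independent of $N$ and $\sigma_0$. Thus $\E\mathsf v_N(y_\sigma)$ converges, and $\nabla\mathsf v_N(y_\sigma)$ can be approximated by polynomials as before.

By Lemma~\ref{lem:averages} and \eqref{eq:bessel}, it follows that $\E\nabla\mathsf v_N(y_\sigma)$ can be approximated by polynomials in $(x,d)$, and that $\Pi\nabla\mathsf v_N(y_\sigma)$ can be approximated by expressions \eqref{eq:bimodule}. The latter operator is twice the expectation in \eqref{eq:Phi}. It is bounded, and so it belongs to $\mathcal A$. We conclude from \eqref{eq:Phi} that
\begin{equation}
 \Phi_x(A)\in\mathcal A .
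 \label{eq:closed}
\end{equation}

\emph{The optimal control.} By \eqref{eq:closed} and induction, every iterate $A^{(l)}$ of Lemma~\ref{lem:step}(iii) belongs to $\mathcal A$. Since $[A^{(l)}-A_x]^2\le C'\kappa^l$ uniformly in $N$, the minimizer $A_x$ also belongs to $\mathcal A$. Apply the preceding step with $\sigma=A_x^{1/2}$. Each term of
\[
 \T\mathsf v_N(x)=\eps f_N(x)+\E\mathsf v_N(y_\sigma)+\eps N^{-2}D(\sigma^2)
\]
converges, which is (a). The gradient formula in Lemma~\ref{lem:step}(ii) gives (b).

Every polynomial control is a competitor at finite $N$. By \eqref{eq:poly-limit}, the limit is therefore at most the right side of \eqref{eq:recursion}. For the reverse inequality, approximate the optimal $\sigma$ by polynomial controls. Use \eqref{eq:stability}, and the fact that $N^{-2}D(\sigma^2)$ is Lipschitz for $[\,\cdot\,]$ on the spectral interval $[\sqrt c/2,2]$.
\end{proof}

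\begin{proof}[Proof of Theorem~\ref{thm:limit}]
The zero function is tracial and belongs to $\mathcal K$. By Lemmas~\ref{lem:step} and~\ref{lem:tracial}, each $\T^r0$ is tracial, with limit $\mathsf v_r$. Divide \eqref{eq:formula} by $N^2$ and let $N\to\infty$. The upper and lower limits of \eqref{eq:free-energy} both lie within $C(\eps^{1/3}+(r\eps)^{-1})$ of $\mathsf v_r(0)/(r\eps)$. This bound can be made arbitrarily small, so the two limits agree.
\end{proof}

\section{Lower tails and conditional laws}
\label{sec:tails}

To pass from Laplace transforms to probabilities, we must exclude corners in the limiting transform. This follows from H\"ormander's estimate, used as in \cite{CE,CEK}.

\begin{lemma}[Variance bound]
\label{lem:variance}
Let $V$ be a potential as in Section~\ref{sec:projection}. Let $\varphi$ be a complex $C^1$ function with gradient of polynomial growth, such that $\varphi(e^{i\alpha W}z)=e^{iq\alpha}\varphi(z)$ for some integer $q$. Then
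\[
 \Var_{\mu_V}\varphi\le\int|\nabla\varphi|^2d\mu_V .
\]
\end{lemma}

\begin{proof}
H\"ormander's estimate \cite{Hor}, in the form stated in \cite[Section~2]{CEK}, applies to the weight $V+|z|^2$, whose complex Hessian is at least $I$. It says that the squared distance in $L^2(\mu_V)$ from $\varphi$ to the holomorphic functions is at most $\int|\bar\partial\varphi|^2d\mu_V$. Replacing $\varphi$ by its conjugate if necessary, assume $q\le0$. The holomorphic projection commutes with the circle action, and an entire function of weighted degree $q\le0$ is constant. So the projection of $\varphi$ is its mean.
\end{proof}

Let $f_N$ be admissible with $f_N(0)=0$. Put $S_N=f_N(\Gamma)\ge0$ and $\Lambda(\theta)=\mathcal F(\theta f)$. For $\theta\ge0$, let $\Qb_{N,\theta}$ be the probability measure with density proportional to $e^{-\theta N^2S_N}$.

\begin{theorem}[Lower-tail rate and conditional law]
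\label{thm:tails}
\leavevmode
\begin{enumerate}
\item[(i)] The function $\Lambda$ has a nonincreasing Lipschitz derivative on $[0,\infty)$. It satisfies $\Lambda'(0)=b_0:=\lim\E S_N$, and $\Lambda'(\theta)\to0$ as $\theta\to\infty$.
\item[(ii)] For $0<b<b_0$,
\[
 \lim_{N\to\infty}-\frac1{N^2}\log\Prb(S_N\le b)=I(b):=\sup_{\theta\ge0}\{\Lambda(\theta)-\theta b\}.
\]
The rate $I$ is finite, positive and strictly convex on $(0,b_0)$.
\item[(iii)] For every $\theta\ge0$ there is a law $\tau_\theta$ such that, for every $*$-polynomial $Q$,
\[
 \tau_N(Q(\Gamma,d_N))\longrightarrow\tau_\theta(Q)
\]
in probability under $\Qb_{N,\theta}$.
\item[(iv)] If $0<b<b_0$ and $\Lambda'(\theta)=b$, the same convergence holds under $\Prb(\,\cdot\mid S_N\le b)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Test functions.} A \emph{word} is a product of blocks of the matrices $\mathcal R(x_j)$ in \eqref{eq:resolvent} and of entries of the tuples $d_N,d_N^*$. Let $\varphi$ be the normalized trace of a word. By the resolvent identity, $\varphi$ and its first two derivatives for $\|\cdot\|_2$ are bounded, uniformly in $x$ and $N$. Its real and imaginary parts are tracial, and the circle action multiplies it by a character. If the character is trivial, take $g=\operatorname{Re}\varphi$ or $g=\operatorname{Im}\varphi$. Otherwise take $g=|\varphi|^2$. These test functions are invariant and tracial, with the same uniform bounds. Put
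\[
 \Lambda_N(\theta,s)=-N^{-2}\log\E e^{-N^2(\theta S_N+sg)}.
\]
We first establish three properties. The rest of the proof uses nothing else.
\begin{enumerate}
\item[(P1)] There is $s_0>0$ such that $\Lambda_N(\theta,s)$ converges for $\theta\ge0$ and $|s|\le s_0$. For each $\eta>0$ there is $C_\eta$ with $\Lambda_N(\theta,0)\le\eta\theta+C_\eta$.
\item[(P2)] Under the corresponding tilted laws, $S_N$, $g$ and $\varphi$ have variance at most $CN^{-2}$, uniformly in $\theta$ and $s$.
\item[(P3)] The expectation of $\|\Gamma\|$ is bounded, uniformly in $N$, under $\Qb_{N,\theta}$ and under $\Prb(\,\cdot\mid S_N\le b)$.
\end{enumerate}

Choose $s_0$ so that $sg+\frac12\|x\|_2^2$ is psh for $|s|\le s_0$. For $U=\theta f_N+sg$, a change of variables gives
\begin{equation}
 \E e^{-N^2U(\Gamma)}=2^{mN^2}\,\E\exp\big\{-N^2\big(U(\sqrt2\,\Gamma)+\|\Gamma\|_2^2\big)\big\}.
 \label{eq:rescale}
\end{equation}
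The potential on the right is admissible, so Theorem~\ref{thm:limit} gives convergence. Testing the Gibbs variational principle with the law of $u\Gamma$, $0<u<1$, gives
\[
 \Lambda_N(\theta,0)\le C\theta u^2+m(u^2-1-\log u^2).
\]
This proves (P1).

After the same rescaling, Lemma~\ref{lem:variance} bounds each variance in (P2) by $2N^{-2}$ times the mean of the squared gradient. The gradients are bounded by a power of $\jb x$, whose mean is bounded by \eqref{eq:domination}. This proves (P2).

Property (P3) for $\Qb_{N,\theta}$ is \eqref{eq:domination}. At fixed $N$, the conditioned law is the limit of the tilts by $k(f_N-b)_+^3$ as $k\to\infty$. These functions are potentials, and \eqref{eq:domination} contains no constant. So it holds for the conditioned law as well.

\emph{The rate.} By (P2), $\Lambda_N$ is concave in each variable, with second derivative at least $-C$. Its partial derivatives therefore converge to those of the limit, and $\Lambda'$ is Lipschitz. The bound in (P1) and $\Lambda'\ge0$ give $\Lambda'(\theta)\to0$. This proves (i).

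Thus each $b\in(0,b_0)$ equals $\Lambda'(\theta)$ for some $\theta>0$, and $I(b)=\Lambda(\theta)-\theta b\in(0,\infty)$. No $\theta$ is optimal for two thresholds, so the convex function $I$ is strictly convex. Chernoff's inequality gives the upper bound on $\Prb(S_N\le b)$.

For the lower bound, take $0<b'<b$ and $\theta'$ with $\Lambda'(\theta')=b'$. By (P2), $S_N\to b'$ in probability under $\Qb_{N,\theta'}$. For $0<\eta<b-b'$ and large $N$, it follows that
\[
 \Prb(S_N\le b)\ge\tfrac12\exp\big\{-N^2\big(\Lambda_N(\theta',0)-\theta'(b'-\eta)\big)\big\}.
\]
Let $\eta\downarrow0$ and then $b'\uparrow b$. Continuity of $I$ completes (ii).

\emph{The limiting law.} The mean of $g$ under $\Qb_{N,\theta}$ is $\partial_s\Lambda_N(\theta,0)$, which converges to a number $g_\theta$. Chernoff's inequality in $s$ and (P2) give, for every $\eta>0$,
\begin{equation}
 \limsup_{N\to\infty}N^{-2}\log\Qb_{N,\theta}(|g-g_\theta|>\eta)<0 .
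 \label{eq:concentration}
\end{equation}
If $\varphi$ has a nontrivial character, its mean vanishes by symmetry. Then (P2) shows that $g_\theta=0$ for $g=|\varphi|^2$.

Now let $\Lambda'(\theta)=b$. By (ii), every event $E$ satisfies
\[
 \Prb(E\mid S_N\le b)\le
 \frac{e^{-N^2(\Lambda_N(\theta,0)-\theta b)}}{\Prb(S_N\le b)}\,\Qb_{N,\theta}(E)
 =e^{o(N^2)}\,\Qb_{N,\theta}(E).
\]
So \eqref{eq:concentration} also holds under the conditioning. The trace of every word thus converges in probability, to the same constant under both measures.

Finally, $y=\mathcal R(y)_{12}(i\mathcal R(y)_{22})^{-1}$. On each operator-norm ball, a $*$-polynomial is therefore a uniform limit of linear combinations of words. By (P3), the complement of a large ball has small probability under both measures. This proves (iii) and (iv).
\end{proof}

The theorem also gives matching large-deviation bounds at each law $\tau_\theta$. For a neighbourhood $\mathcal O$ of $\tau_\theta$ in the topology of moments, let $E_N(R,\mathcal O)$ be the event that $\|\Gamma\|\le R$ and the empirical law of $(\Gamma,d_N)$ lies in $\mathcal O$.

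\begin{corollary}[Microstate probabilities]
\label{cor:microstates}
For every $\theta\ge0$ and all sufficiently large $R$,
\begin{align*}
 \inf_{\mathcal O}\liminf_{N\to\infty}\frac{\log\Prb(E_N(R,\mathcal O))}{N^2}
 &=\inf_{\mathcal O}\limsup_{N\to\infty}\frac{\log\Prb(E_N(R,\mathcal O))}{N^2}\\
 &=\theta\Lambda'(\theta)-\Lambda(\theta).
\end{align*}
\end{corollary}

\begin{proof}
By (P3) and Theorem~\ref{thm:tails}(iii), $\Qb_{N,\theta}(E_N(R,\mathcal O))\ge1/2$ for large $R$ and $N$. By traciality, $f_N$ is uniformly close on this event to its limiting value at $\tau_\theta$, when $\mathcal O$ is small and $N$ is large. Otherwise one could extract a convergent sequence contradicting (a). That limiting value is $\Lambda'(\theta)$, because $S_N\to\Lambda'(\theta)$ in probability under $\Qb_{N,\theta}$. Undoing the tilt gives the result.
\end{proof}

\section{The reliability exponent of a time-varying network}
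\label{sec:network}

We return to \eqref{eq:service}. The entries of $\sqrt NH_j$ are independent copies of a centered circular complex Gaussian process on $[0,T]$, with continuous paths and covariance $C_j$. The matrices $d_N$ are as in Section~\ref{sec:limit}. The polynomial $P$ is homogeneous for some positive integer weights $w_j$.

\begin{theorem}[Continuous service exponent and conditional channel]
\label{thm:network}
For all $\rho,T>0$ and $\theta\ge0$, the limit
\[
 \Lambda(\theta)=\lim_{N\to\infty}-N^{-2}\log\E e^{-\theta N^2S_N}
\]
exists. All conclusions of Theorem~\ref{thm:tails} hold for the service \eqref{eq:service}. In parts (iii) and (iv), $\Gamma$ is replaced by $(H(t_1),\ldots,H(t_k))$, for any fixed times $t_1,\ldots,t_k$.
\end{theorem}

\begin{proof}
\emph{Truncation.} The Karhunen--Lo\`eve expansion gives $H_j(t)=\sum_le_{jl}(t)\Gamma_{jl}$, with continuous $e_{jl}$ and independent Ginibre matrices $\Gamma_{jl}$. Mercer's theorem gives
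\[
 \eta_\ell^2:=\max_{j,t}\sum_{l>\ell}|e_{jl}(t)|^2\longrightarrow0 .
\]
A superscript $\ell$ will denote truncation to the first $\ell$ modes. Give each $\Gamma_{jl}$ the weight $w_j$. Lemma~\ref{lem:examples} and its proof apply uniformly in $t$, so $S_N^\ell$ is an admissible function of $m\ell$ matrices.

Form the test functions $g$ from words in the blocks of $\mathcal R(H_j(t_i))$ and in $d_N,d_N^*$. The linear map from the modes to $H^\ell(t)$ is bounded for $\|\cdot\|_2$, uniformly in $\ell$ and $t$. Hence $s_0$ can be chosen independently of $\ell$. With $U^\ell=\theta S_N^\ell+sg^\ell$, the transform $\Lambda_N^\ell(\theta,s)$ converges as $N\to\infty$, by \eqref{eq:rescale}.

\emph{Removal of the truncation.} Let $\ell'>\ell$, and regard $U^\ell$ and $U^{\ell'}$ as functions of $\ell'$ modes. Let $q$ be the ordinary degree of $P$, and put $\Delta(t)=\|H^{\ell'}(t)-H^\ell(t)\|$. Then
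\[
 |U^{\ell'}-U^\ell|\le C\theta\int_0^T\big(\jb{H^\ell(t)}+\jb{H^{\ell'}(t)}\big)^q\Delta(t)\,dt
 +C|s|\sum_i\Delta(t_i).
\]
The norms on the right are invariant convex functions of the modes. By \eqref{eq:rescale} and \eqref{eq:domination}, their moments under either tilted law are at most their moments for $\sqrt2$ times the Gaussian modes. Under the Gaussian law, $H_j^{\ell'}(t)-H_j^\ell(t)$ is a Ginibre matrix times a scalar of modulus at most $\eta_\ell$.

By Jensen's inequality, $\Lambda_N^{\ell'}-\Lambda_N^\ell$ lies between the means of $U^{\ell'}-U^\ell$ under the two tilted laws. Cauchy--Schwarz bounds these means by $C(\theta+|s|)\eta_\ell$. At fixed $N$, let $\ell'\to\infty$ and use bounded convergence. We obtain
\begin{equation}
 |\Lambda_N(\theta,s)-\Lambda_N^\ell(\theta,s)|\le C(\theta+|s|)\eta_\ell ,
 \label{eq:truncation}
\end{equation}
uniformly in $N$. Hence $\Lambda_N(\theta,s)$ converges.

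For the second part of (P1), test the Gibbs variational principle with the law under which the first $\ell$ modes are multiplied by $u\in(0,1)$. Since $P$ vanishes at $H=0$, this gives
\[
 \Lambda_N(\theta,0)\le C\theta(u+\eta_\ell)+m\ell(u^2-1-\log u^2).
\]

\emph{Variances and norms.} We have $\|\nabla S_N^\ell\|_2\le C\int_0^T\jb{H^\ell(t)}^qdt$, with $C$ independent of $\ell$. Lemma~\ref{lem:variance} and \eqref{eq:domination} give (P2) for the truncated models, uniformly in $\ell$. Inequality \eqref{eq:domination} also bounds the mean of $\|H^\ell(t_i)\|$ under the tilts by $\theta N^2S_N^\ell$ and by $k(S_N^\ell-b)_+^3$.

At fixed $N$, the unnormalized tilting densities are bounded and converge in probability as $\ell\to\infty$. The service and the matrices $H^\ell(t_i)$ converge in $L^2$. So these bounds pass to the limit. Letting $k\to\infty$ afterwards gives (P3) for the conditioned law. The proof of Theorem~\ref{thm:tails} now applies.
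\end{proof}

By \eqref{eq:truncation}, the transform $\Lambda(\theta)$ is within $C\theta\eta_\ell$ of $\mathcal F(\theta S^\ell)$. It is thus determined to any accuracy by finitely many modes and finitely many steps of \eqref{eq:recursion}.

\section{Examples and scope}

\textit{Polynomial matrix models.} Theorems~\ref{thm:limit} and~\ref{thm:tails} apply to $\sum_ig_i\tau_N(P_iP_i^*)$ for all $g_i\ge0$ and all homogeneous $P_i$. One example is the complex commutator model, with $P=x_1x_2-x_2x_1$. Theorem~\ref{thm:tails} then gives the exponential rate at which two Ginibre matrices nearly commute, and their limiting law on that event.

Such potentials need not be convex. For $P=x^2$ and $x=A+iB$ with $A,B$ Hermitian, the potential is $g\,\tau_N(A^4+B^4+2ABAB)$. Take anticommuting Hermitian unitaries $u,u'$. Along the line $x=tu+isu'$, the potential equals $g(t^2-s^2)^2$. Even after the Gaussian term is added, its second derivative at $s=0$ is $2-4gt^2$, which is negative for large $t$.

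\medskip\noindent\textit{Networks.} Number the nodes of a passive acyclic network in increasing order, and give the link from node $i$ to node $j$ the weight $j-i$. All paths from the source to the destination then have the same total weight. The sum over paths of the products of link matrices is therefore homogeneous, and Theorem~\ref{thm:network} applies. Spatial correlations, reflection coefficients and power allocations can be included in $d_N$. Unequal array sizes are obtained by including diagonal projections.

\medskip\noindent\textit{The role of the symmetry.} Let $U$ be any function of Hermitian tuples with bounded Hessian. For large $K$, the function $U(\operatorname{Re}x)+K\|\operatorname{Im}x\|_2^2$ is psh, where $\operatorname{Re}x$ and $\operatorname{Im}x$ are the Hermitian parts of $x$. Its Gaussian integral is an explicit factor times the matrix integral of $U$. Removing circle invariance would therefore bring back the general nonconvex problem.

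The method does not treat line-of-sight means, noise added at relays, real Gaussian entries or upper tails. The analogue for large matrices of the Fredholm prefactor in \cite{XZ} would require the free energy up to $o(N^{-2})$, which the present estimates do not give.

\end{document}
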